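\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=false]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{exa}[thm]{Example}
\newtheorem{pbm}[thm]{Problem}

\newcommand{\af}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\gm}{\gamma}
\newcommand{\dt}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\et}{\eta}
\newcommand{\ph}{\varphi}
\newcommand{\ps}{\psi}
\newcommand{\rh}{\rho}
\newcommand{\sm}{\sigma}
\newcommand{\ta}{\tau}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\N}{{\mathbb{Z}}_{> 0}}
\newcommand{\tsr}{\operatorname{tsr}}
\newcommand{\rc}{\operatorname{rc}}
\newcommand{\QT}{\operatorname{QT}}
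\newcommand{\W}{\operatorname{W}}
\newcommand{\Cu}{\operatorname{Cu}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sint}{\operatorname{int}}
\newcommand{\Mi}{M_{\infty}}
\newcommand{\CGAa}{C^* (G, A, \af)}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\newcommand{\andeqn}{\qquad {\mbox{and}} \qquad}

\title[Bounds for the dynamical radius of comparison]{Bounds for the
 Dynamical Radius of Comparison: Minimal Actions and Finite Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2010]{Primary 46L55; Secondary 46L80; 37B05.}

\begin{document}

\begin{abstract}
Let $\alpha$ be a minimal action of a countable group $G$ on a separable
unital C*-algebra $A$ with finite radius of comparison.
We prove that the dynamical radius of comparison of Asadi-Vasfi and Phillips
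satisfies
$\operatorname{rc} (A, \alpha) \leq \operatorname{rc} (A) / \dim Z (A)$,
with exactly one exception: $A$ is homogeneous and the action on its spectrum
does not have Kerr's dynamical comparison.
The exception never occurs when $G$ is amenable.
For commutative algebras, this extends the equivalence of
$\operatorname{rc} (C (X), \alpha) = 0$ with Kerr's condition from
zero dimensional to finite dimensional spaces.

For every action of a finite group on a residually stably finite
unital C*-algebra with no finite dimensional representations, we prove
\[
\operatorname{rc} (A) / \operatorname{card} (G)
 \leq \operatorname{rc} (C^* (G, A, \alpha))
 = \operatorname{rc}' (A, \alpha)
 \leq \operatorname{rc} (A, \alpha)
 \leq \operatorname{rc} (A).
\]
This solves a problem of Asadi-Vasfi and Phillips.
Quasitraces are not assumed to be traces.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{Sec_Intro}

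The radius of comparison $\rc (A)$ of Toms~\cite{Tom06} is the excess of rank
which guarantees Cuntz subequivalence in a unital C*-algebra~$A$.
If a group $G$ acts on $A$ by~$\af$, one may also cut positive elements into
pieces and translate the pieces.
This leads to Kerr's dynamical comparison for spaces~\cite{Kerr20},
to the dynamical Cuntz semigroup of Bosa, Perera, Wu, and
Zacharias~\cite{BPWZ}, and to the dynamical radius of comparison
$\rc (A, \af)$ of Asadi-Vasfi and Phillips~\cite{AP}.

It is not clear from the definition that the action makes comparison easier.
More subequivalences are allowed, but the excess of rank is assumed
only at invariant quasitraces.
The inequality $\rc (A, \af) \leq \rc (A)$ is immediate when all quasitraces
are invariant.
Otherwise it is already a serious matter for $A = C (X)$ with $X$ the
Cantor set.
By Theorem~4.14 of~\cite{AP}, for minimal actions it is then equivalent to
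Kerr's dynamical comparison.
That property holds for amenable groups, by a theorem of Glasner and
Liu~\cite{GL26}, and can fail in general, by examples of Boldrini and
Prasad~\cite{BP26}.

\emph{\textbf{Minimal actions.}}
Our main result extends Theorem~4.14 of~\cite{AP} from zero dimensional
spaces to all separable unital C*-algebras with finite radius of comparison.
An action is \emph{minimal} if it has no nontrivial invariant ideals.
We write $\dim Z (A)$ for the vector space dimension of the center,
and take $r / \infty = 0$.

\begin{thm}\label{T_Main}
Let $G$ be a countable discrete group, let $A$ be a separable unital
C*-algebra with $\rc (A) < \infty$, and let $\af$ be a minimal action
of $G$ on~$A$.
Then the following are equivalent:
\begin{enumerate}
\item\label{T_Main_1}
$\rc (A, \af) \leq \rc (A) / \dim Z (A)$.
\item\label{T_Main_2}
Either $A$ has no finite dimensional representations,
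or $A$ is homogeneous and the action on its spectrum has
dynamical comparison in the sense of Kerr.
\end{enumerate}
Both conditions hold if $G$ is amenable.
\end{thm}

Thus $\rc (A, \af) \leq \rc (A)$ for every minimal action of a countable
amenable group on a separable unital C*-algebra.
If $A$ is simple and infinite dimensional, this inequality holds for
every action of every group.
If $X$ is finite dimensional, the theorem says that $\rc (C (X), \af) = 0$
exactly when the action has Kerr's property;
we prove this more generally under the small boundary property.

The bound in~(\ref{T_Main_1}) is attained by translation on $C (G, A_0)$,
with $G$ finite and $A_0$ simple (Lemma~3.17 of~\cite{AP}).
Some restriction on dimension is needed in the commutative case.
Every minimal homeomorphism has dynamical comparison~\cite{Nar22}, while the
examples in~\cite{HP22} have $\rc (C (X), \af) > 0$
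(see the discussion before Definition~3.9 of~\cite{AP}).

\emph{\textbf{Finite groups.}}
Let $\rc' (A, \af)$ be the auxiliary radius of~\cite{AP}, for which elements
of $A$ are compared in the crossed product.
Problem~10.2 of~\cite{AP} asks whether, for $G$ finite and with $A$ and
$\CGAa$ simple and infinite dimensional, $\rc (A, \af)$ and $\rc' (A, \af)$
always lie between $\rc (A) / \card (G)$ and $\rc (A)$.
The answer is yes, and simplicity is not needed.

\begin{thm}\label{T_Finite}
Let $A$ be a residually stably finite unital C*-algebra with no finite
dimensional representations, and let $\af$ be an action of a finite group $G$
on~$A$.
Then
\[
\frac{\rc (A)}{\card (G)}
 \leq \rc \bigl( \CGAa \bigr)
 = \rc' (A, \af)
 \leq \rc (A, \af)
 \leq \rc (A).
\]
\end{thm}

Infinite values are allowed here.
It follows that the inequalities in Theorems 7.9 and~8.5 of~\cite{AP},
on actions with the weak tracial Rokhlin property and on weakly tracially
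strictly approximately inner actions, are all equalities
(Corollary~\ref{C_Equal}).
So is the bound for crossed products in~\cite{AGP}.
In general the three inequalities above can be simultaneously strict
(Example~\ref{E_Strict}).

\emph{\textbf{The method.}}
To move rank between quasitraces, one must cut off pieces of prescribed rank
with little loss.
In stable rank one, the work of Antoine, Perera, Robert, and
Thiel~\cite{APRT} provides such pieces.
For simple algebras whose quasitraces are traces, approximation of prescribed
ranks is also available~\cite{OA_Cu}; see also~\cite{Thi26}.
However, quasitraces need not be traces~\cite{OA_QT}.
We show by a general position argument that if $A$ has finite stable rank and
no finite dimensional representations, then its uniform quasitracial sequence
algebra has stable rank one.
We then apply~\cite{APRT} there.

The paper is organized as follows.
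Section~\ref{Sec_GP} contains the general position argument, and
Section~\ref{Sec_Small} derives comparison up to an error of small rank.
Section~\ref{Sec_Transport} uses the action to redistribute rank.
Section~\ref{Sec_Kerr} treats homogeneous algebras and completes the proof of
Theorem~\ref{T_Main}.
Theorem~\ref{T_Finite} is proved in Section~\ref{Sec_Finite}, and
Section~\ref{Sec_Open} lists what remains open.
We end the introduction with notation and standard facts.

\begin{ntn}\label{N_Basic}
For a unital C*-algebra~$A$, we let $\QT (A)$ be the compact convex set of
normalized $2$-quasitraces, extended to matrices without renormalization.
For $a \in \Mi (A)_+$, set $\wh{a} (\ta) = d_{\ta} (a)$ (the \emph{rank}
of~$a$) and $\wt{a} (\ta) = \ta (a)$.
Both functions are affine, the first is lower semicontinuous, and the second
is continuous.
Inequalities between such functions are meant on all of $\QT (A)$ unless we
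say otherwise.
We write $\precsim$ for Cuntz subequivalence and $\langle a \rangle$ for
Cuntz classes, and we regard $A^n$ as a space of columns.
Representations are nonzero.
\end{ntn}

\begin{dfn}[\cite{BPWZ}; Sections 2 and~3 of~\cite{AP}]\label{D_rc}
Let $a, b \in \Mi (A)_+$.
We write $a \precsim_{A, \af} b$ if, for every $\ep > 0$, one can pass from
$(a - \ep)_+$ to $b$ by a finite chain of Cuntz subequivalences and of moves
$\bigoplus_j x_j \mapsto \bigoplus_j \af_{g_j} (x_j)$.
This relation is transitive, and it holds if
$(a - \ep)_+ \precsim_{A, \af} b$ for all $\ep > 0$
(Lemmas 2.7 and~2.8 of~\cite{AP}).

The number $\rc (A)$ is the infimum of all $r \geq 0$ such that
$\wh{a} + r < \wh{b}$ implies $a \precsim b$.
The number $\rc (A, \af)$ is the infimum of all $r \geq 0$ such that
$a \precsim_{A, \af} b$ whenever $a$ is in the invariant ideal generated
by~$b$ and $\wh{a} + r < \wh{b}$ on the set $\QT (A)^{\af}$ of invariant
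quasitraces.
Replacing the last conclusion with $a \precsim_{\CGAa} b$ defines
$\rc' (A, \af)$.
\end{dfn}

\begin{rmk}\label{R_Std}
We use the following facts.
\begin{enumerate}
\item\label{R_Std_Pos}
If $h = h^*$, $p, q \geq 0$, and $h \leq p + q$,
then $h_+ \precsim p \oplus q$.
\item\label{R_Std_Dini}
If $f$ is continuous and $f < \wh{b}$ on a compact subset of $\QT (A)$, then
$f < \wh{(b - \dt)_+}$ there for small $\dt > 0$.
The element $b_{\dt} = \min (1, b / \dt)$ satisfies
$\wh{(b - \dt)_+} \leq \wt{b_{\dt}} \leq \wh{b}$.
\item\label{R_Std_O5}
If $c \precsim b$ and $\dt > 0$, there is $b_1 \in \Mi (A)_+$ with
$(c - 2 \dt)_+ \oplus b_1 \precsim b \precsim c \oplus b_1$.
(See Lemma~7.1 of~\cite{RW}.
Write $(c - \dt)_+ = y^* y$ with $y y^*$ in the hereditary subalgebra
generated by~$b$, and take $b_1 = (\dt - y y^*)_+ b (\dt - y y^*)_+$.)
\item\label{R_Std_Full}
Suppose $A$ is residually stably finite or $\rc (A) < \infty$.
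Then every nonzero quotient $A / I$ has a quasitrace, so $\wh{b} > 0$ implies
that $b$ is full.
The first case is in~\cite{BH82}.
In the second, if $A / I$ had none, compactness would give $c \in I_+$ with
$\wh{c} > 0$, and a multiple of $\langle c \rangle$ would dominate
$\langle 1 \rangle$.
\end{enumerate}
\end{rmk}

\section{Finite stable rank and general position}\label{Sec_GP}

In this section, we show that comparison bounds the stable rank, and that
finite stable rank allows one to make kernels uniformly small.
Recall from~\cite{Rie83} that $\tsr (A) \leq t$ means that the left invertible
columns are dense in~$A^t$.

\begin{ntn}\label{N_Reg}
Let $G$ be finite, of order~$m$, and set $D = \CGAa$, with standard
unitaries~$u_g$.
The regular representation is a unital homomorphism
$\Lambda \colon D \to M_m (A)$ with
$\Lambda (a) = \bigoplus_{g \in G} \af_g^{-1} (a)$ for $a \in A$.
One of its diagonal entries is the standard conditional expectation
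$E \colon D \to A$.
\end{ntn}

\begin{prp}\label{P_tsr}
Let $\af$ be an action of a finite group on a unital C*-algebra~$A$.
Suppose there is $N \in \N$ such that $1 \precsim_D b$ whenever
$b \in \Mi (A)_+$ and $\wh{b} \geq N$.
Then $A$ and $D$ have finite stable rank.
In particular, $\rc (A) < \infty$ implies $\tsr (A) < \infty$.
\end{prp}

\begin{proof}
Set $t = N + m^3$.
Let $T \in D^{m t}$ and let $\ep > 0$.
Split $T$ into $m$ blocks $\sum_g T_{l, g} u_g$, with $T_{l, g} \in A^t$.
Choose $\dt > 0$ with $m^2 \dt^{1/2} < \ep$, and define elements of
$M_t (A)$ by
\[
q = \sum_{l = 1}^m \sum_{g, h \in G} \af_h (T_{l, g} T_{l, g}^*)
\andeqn
b = (\dt - q)_+.
\]
Since $\wh{q} \leq m^3$ and $b + q$ is invertible, $\wh{b} \geq N$.
So $1 \precsim_D b$.
Since $b$ is invariant, applying $\Lambda$ gives $1 \precsim_A b^{\oplus m}$.
Hence there is a column
$\xi = (\xi_1, \ldots, \xi_m) \in (b^{1/2} A^t)^m$ with $\xi^* \xi = 1$.
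From $b^{1/2} q b^{1/2} \leq \dt b$ we get
$\| \xi_l^* T_{l, g} \|^2 \leq \dt$, so $\| \xi^* T \| < \ep$.
Therefore $\xi^* (T + \ep \xi)$ is invertible, and $T + \ep \xi$ is left
invertible.
If $T \in A^{m t}$, this all takes place in~$A$.
The last statement is the case $G = \{ 1 \}$.
\end{proof}

\begin{lem}\label{L_Frame}
Let $A$ be unital, and let $k, s \in \N$ with $\tsr (A) < s$.
For every $(k + s) \times k$ matrix $R$ over $A$ and every $\dt > 0$, there is
$\xi \in A^{k + s}$ with $\xi^* \xi = 1$ and $\| \xi^* R \| < \dt$.
\end{lem}

\begin{proof}
Set $t = s - 1$.
We recall why left invertible $(n + t) \times n$ matrices are dense.
Perturb the last $t$ entries of the first column to form a left invertible
column.
Row operations then turn the first column into the first basis vector,
and induction applies to the lower right block.

Thus we can approximate $(R \ \ 0)$ within $\dt$ by a left invertible matrix
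$(R' \ \ c)$.
Let $P = R' (R'^* R')^{-1} R'^*$.
Then $c_0 = (1 - P) c$ is left invertible and $c_0^* R' = 0$.
Take $\xi = c_0 (c_0^* c_0)^{- 1/2}$.
\end{proof}

For fixed~$k$, we write $\pi_1, \ldots, \pi_k$ for the rows of the
$k \times k$ identity matrix.

\begin{lem}\label{L_Generic}
Let $A$, $k$, and $s$ be as in Lemma~\ref{L_Frame}, and let $A_0 \subseteq A$
be countable.
Then a dense set of pairs $(T, S) \in A \times M_{s \times k} (A)$ has the
following property.
For all $x_1, \ldots, x_k, y \in A_0$, all $i \in \{ 1, \ldots, k \}$, and all
$\dt > 0$, there are $\xi_0 \in A^s$ and $\xi_1, \ldots, \xi_k \in A$ with
$\sum_{l = 0}^k \xi_l^* \xi_l = 1$ such that,
with $\zeta = \sum_{l = 1}^k \xi_l x_l$:
\begin{enumerate}
\item\label{L_Generic_1}
The distance from $\zeta^* \zeta$ to $A T$ is less than~$\dt$.
\item\label{L_Generic_2}
The distance from the row $\xi_0^* \xi_0 y \pi_i$ to the left $A$-module
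generated by the rows of $S$ and all the rows $T \pi_j$ and $x_l \pi_j$
is less than~$\dt$.
\end{enumerate}
\end{lem}

\begin{proof}
For fixed $x_1, \ldots, x_k$, $y$, $i$, and~$\dt$, the pairs admitting such
$\xi_l$ form an open set.
By the Baire Category Theorem, it suffices to show that this set is dense.
Let $(T, S)$ and $\rh > 0$ be given.
For $\ep \in (0, 1)$, Lemma~\ref{L_Frame} provides $\xi_0, \ldots, \xi_k$ with
$\sum_{l = 0}^k \xi_l^* \xi_l = 1$ and
\begin{equation}\label{Eq_Frame}
\Bigl\| \sum_{j = 1}^k \xi_j^* T \pi_j + \ep \xi_0^* S \Bigr\| < \ep^2.
\end{equation}
Set $T' = T + \rh \zeta$ and $S' = S + \rh \xi_0 y \pi_i$.
These perturbations have norms at most $\rh \sum_l \| x_l \|$ and
$\rh \| y \|$, whatever $\ep$ is.
By~(\ref{Eq_Frame}), $\| \xi_j^* T \| \leq \ep (\| S \| + 1)$ for $j \geq 1$, so
\[
\| \rh \zeta^* \zeta - \zeta^* T' \| = \| \zeta^* T \|
 \leq \ep (\| S \| + 1) \sum_{l = 1}^k \| x_l \|.
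\]
Also by~(\ref{Eq_Frame}), the row
$\rh \xi_0^* \xi_0 y \pi_i = \xi_0^* S' - \xi_0^* S$ is within $\ep$ of
\[
\xi_0^* S' + \ep^{-1} \sum_{j = 1}^k \xi_j^* (T' - \rh \zeta) \pi_j.
\]
So $(T', S')$ satisfies (\ref{L_Generic_1}) and~(\ref{L_Generic_2}) if $\ep$
is small enough.
\end{proof}

\begin{ntn}\label{N_AW}
Let $M$ be a finite AW*-algebra with a faithful normal quasitrace~$\ta$.
A \emph{subspace} of $M^n$ is a projection $V \in M_n (M)$, and
$\dim V = \ta (V)$.
For a matrix $R$ over~$M$, let $\ker R$ be the largest projection annihilated
by~$R$, and let $R [V]$ be the range projection of $R V$.
The usual rules of linear algebra hold (see \cite{Ber72} and~\cite{BH82}):
\[
\dim R [V] = d_{\ta} (R V R^*) = \dim V - \dim (V \wedge \ker R)
\]
and $\dim (K \vee V) = \dim K + \dim (1 - K) [V]$.
In particular, $\dim R [V]$ is lower semicontinuous in $R$ for the norm.
\end{ntn}

The step~(\ref{Eq_Flanders}) in the next proof adapts a classical observation
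of Flanders~\cite{Fla62} about elements of maximal rank in a linear space of
matrices.

\begin{lem}\label{L_Dim}
Let $M$ be as in Notation~\ref{N_AW}, and let $h > 0$.
Let $\mathcal{X} \subseteq M$ be a $\Q$-linear subspace such that
$\dim x [1] \leq h$ for all $x \in \mathcal{X}$ and
$\bigwedge_{x \in \mathcal{X}} \ker x = 0$.
Let $W \in M$ be a projection, and let $V_0 \leq W^{\oplus k}$ be a subspace.
Suppose that for all $x_1, \ldots, x_k, y \in \mathcal{X}$ and all~$i$, there
are $\xi_0 \in M^s$ and $\xi_1, \ldots, \xi_k \in M$ with
$\sum_{l = 0}^k \xi_l^* \xi_l = 1$,
\begin{equation}\label{Eq_Rel}
\sum_{l = 1}^k \xi_l x_l W = 0,
\andeqn
\xi_0 y \pi_i \Bigl( V_0 \wedge \bigwedge_{j, l} \ker (x_l \pi_j) \Bigr) = 0.
\end{equation}
Then $\dim V_0 \leq 4 k^5 h$.
\end{lem}

\begin{proof}
For $V \leq V_0$, set $d_i (V) = \sup_{x \in \mathcal{X}} \dim x \pi_i [V]$
and $\Delta (V) = \sum_i d_i (V) \leq k h$.
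Choose $i$ for which $d = d_i (V)$ is largest, and set
$\et = d / (2 k^2 + 2)$.
We claim that there is $V' \leq V$ with
\begin{equation}\label{Eq_Step}
\dim V - \dim V' \leq k^2 d
\andeqn
\Delta (V') \leq \Delta (V) - \et.
\end{equation}

We may assume $d > 0$.
Starting with $V^{(0)} = V$, for $l = 1, \ldots, k$ choose
$x_l \in \mathcal{X}$ with
$\dim x_l \pi_i [V^{(l - 1)}] > d_i (V^{(l - 1)}) - \et$, and set
$V^{(l)} = V^{(l - 1)} \wedge \ker (x_l \pi_i)$.
Set
\[V' = V \wedge \bigwedge_{j, l} \ker (x_l \pi_j)
\andeqn
d' = d_i (V').
\]
The first part of~(\ref{Eq_Step}) is clear.
Choose $y \in \mathcal{X}$ such that $K = y \pi_i [V']$ has
$\dim K > d' - \et$.

For nonzero $\lambda \in \Q$, the subspace $(x_l + \lambda y) \pi_i [V]$
contains~$K$, because $x_l \pi_i V' = 0$.
Hence $\dim K + \dim (1 - K) (x_l + \lambda y) \pi_i [V] \leq d$.
Let $\lambda \to 0$ and use lower semicontinuity.
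With $U_l = K \vee x_l \pi_i [V]$, we get
\begin{equation}\label{Eq_Flanders}
\dim U_l \leq d.
\end{equation}
Let $I$ be the image of $V$ under the matrix with rows
$x_1 \pi_i, \ldots, x_k \pi_i$.
Then $I \leq U = \bigoplus_l U_l$.
Since $V' \leq V^{(l)}$ for all~$l$,
\[
\dim I = \dim V - \dim V^{(k)}
 = \sum_{l = 1}^k \dim x_l \pi_i [V^{(l - 1)}] > k (d' - \et).
\]
Take $\xi_0, \ldots, \xi_k$ as in~(\ref{Eq_Rel}).
The row $\xi = (\xi_1, \ldots, \xi_k)$ annihilates~$I$, so
$\dim \xi [U] \leq k (d - d' + \et)$.
We have $\xi_l [K] \leq \xi [U]$ for $l \geq 1$, and $\xi_0 K = 0$.
Since $\sum_{l = 0}^k \xi_l^* \xi_l = 1$, it follows that
\[
d' - \et < \dim K \leq \sum_{l = 0}^k \dim \xi_l [K]
 \leq k^2 (d - d' + \et).
\]
This rearranges to $d' < d - \et$, which proves the claim.

Iterate the claim to get $V_0 \geq V_1 \geq \cdots$.
At each step $\et \geq \Delta (V) / (2 k^3 + 2 k)$, so $\Delta (V_n) \to 0$.
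Summing~(\ref{Eq_Step}) gives
\[
\dim V_0 - \dim V_n \leq k^2 (2 k^2 + 2) \Delta (V_0) \leq 4 k^5 h.
\]
Finally, for finite $F \subseteq \mathcal{X}$ we have
$\dim V_n \leq \card (F) \Delta (V_n) + k \dim \bigwedge_{x \in F} \ker x$.
By normality the last term can be made arbitrarily small.
So $\dim V_n \to 0$.
\end{proof}

\begin{rmk}\label{R_Glimm}
By Glimm's Lemma, a unital C*-algebra has no finite dimensional
representations if and only if, for every $m \in \N$, it is generated as an
ideal by finitely many positive elements $z$ with
$m \langle z \rangle \leq \langle 1 \rangle$.
See Section~5 of~\cite{RR13}.
\end{rmk}

\begin{thm}\label{T_GP}
Let $A$ be a unital C*-algebra with finite stable rank and no finite
dimensional representations.
For $a \in A$ and $\ep > 0$, there is $T \in A$ with $\| T - a \| < \ep$ and
$d_{\ta} (T^* T) > 1 - \ep$ for all $\ta \in \QT (A)$.
\end{thm}

\begin{proof}
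Choose $s > \tsr (A)$, and then $k$ with $(s + 1) / k < \ep$.
Choose $z_1, \ldots, z_L$ as in Remark~\ref{R_Glimm}, with $m = 4 k^5$.
Passing to a unital subalgebra which contains $a$ and the $z_j$ and retains
these properties, we may assume $A$ is separable.
Let $A_0$ be a countable dense unital $\Q$-subalgebra containing the~$z_j$.
Choose $(T, S)$ as in Lemma~\ref{L_Generic}, with $\| T - a \| < \ep$.
By Bauer's principle, $\ta \mapsto d_{\ta} (T^* T)$ attains its minimum at an
extreme point, so we may assume $\ta$ is extreme.

By Corollary~4.3 and Proposition~4.6 of~\cite{Ha14}, $\ta$ factors through a
finite AW*-factor $M_0$ with a faithful normal quasitrace.
The image of $A$ is dense in $M_0$ for the topology given by
$x \mapsto \ta (x^* x)^{1/2}$.
Some $z = z_j$ is nonzero in~$M_0$.
Let $\mathcal{X}$ be the image of $z A_0$, and set $h = 1 / m$.
The projection $P = \bigwedge_{x \in \mathcal{X}} \ker x$ satisfies
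$z M_0 P = 0$, so $P = 0$.

Set $W = \ker T$ and $V_0 = W^{\oplus k} \wedge \ker S$.
By Lemma~\ref{L_Generic}, the relations~(\ref{Eq_Rel}) can be satisfied
in $M_0$ to within any tolerance in norm.
They can therefore be satisfied exactly in the quasitracial ultrapower $M$
of~$M_0$, which is again as in Notation~\ref{N_AW}
(Proposition~4.2 of~\cite{Ha14}).
Kernels of matrices over $M_0$ are the same in $M_0$ and in~$M$, since their
dimensions are determined by $d_{\ta}$.
So Lemma~\ref{L_Dim} applies, and gives
$k \dim W - s \leq \dim V_0 \leq 1$.
Thus $1 - d_{\ta} (T^* T) = \dim W < \ep$.
\end{proof}

\section{Comparison up to a small rank}\label{Sec_Small}

In this section, we combine Theorem~\ref{T_GP} with the structure of Cuntz
semigroups in stable rank one.
We need the following results.

\begin{thm}\label{T_APRT}
Let $B$ be a separable unital C*-algebra of stable rank one.
\begin{enumerate}
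\item\label{T_APRT_1}
(Theorem~4.3 of~\cite{RW}.)
If $x + z \ll y + z$ in $\Cu (B)$, then $x \leq y$.
In particular, multiples of $\langle 1 \rangle$ can be cancelled from
inequalities.
\item\label{T_APRT_2}
(Theorem~3.8 of~\cite{APRT}.)
Any two elements of $\Cu (B)$ have an infimum, and
$(x \wedge y) + z = (x + z) \wedge (y + z)$.
\item\label{T_APRT_3}
(Theorem~7.14 of~\cite{APRT}.)
If $B$ has no finite dimensional representations, then every strictly positive
continuous affine function on $\QT (B)$ is the rank of an element of $\Cu (B)$.
\end{enumerate}
\end{thm}

\begin{thm}\label{T_Small}
Let $A$ be a unital C*-algebra with finite stable rank and no finite
dimensional representations.
Let $a \in M_n (A)_+$, and let $\ep > 0$.
\begin{enumerate}
\item\label{T_Small_1}
There is $c \in \Mi (A)_+$ with $| \wh{c} - \wt{a} | < \ep$.
\item\label{T_Small_2}
If $b \in \Mi (A)_+$ and $\gm \geq 0$ satisfy $\wh{a} \leq \wh{b} + \gm$,
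then there are $p, q \in M_n (A)_+$ with
$a \leq q + p + \ep$, $q \precsim b$, and $\wh{p} < \gm + \ep$.
\end{enumerate}
\end{thm}

\begin{proof}
We may assume $\QT (A) \neq \varnothing$.
A sequence $(\ta_j)$ in $\QT (A)$ and a free ultrafilter $\omega$ define a
limit quasitrace $\sm ((a_j)) = \lim_{\omega} \ta_j (a_j)$ on $l^{\infty} (A)$.
The intersection of the kernels of the limit quasitraces is the ideal
\[
J = \Bigl\{ (a_j) \in l^{\infty} (A) \colon
 \lim_{j \to \infty} \sup_{\ta \in \QT (A)} \ta (a_j^* a_j) = 0 \Bigr\}.
\]
Set $Q = l^{\infty} (A) / J$, and map $A$ to $Q$ as constant sequences.
If $(c_j)$ is a positive lift of $c \in \Mi (Q)_+$ and $\dt > 0$, functional
calculus gives
\begin{equation}\label{Eq_Lift}
d_{\sm} ((c - 2 \dt)_+) \leq \lim_{\omega} d_{\ta_j} ((c_j - \dt)_+)
 \leq d_{\sm} (c).
\end{equation}

We claim that $Q$ has stable rank one.
By Theorem~\ref{T_GP}, every $T \in Q$ has a lift $(T_j)$ with
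$d_{\ta} (T_j^* T_j) > 1 - 1 / j$ for all~$\ta$.
By compactness, there is $t_j \in (0, 1 / j)$ such that the contraction
$u_j = T_j \max (| T_j |, t_j)^{-1}$ satisfies
$\ta (u_j u_j^*) = \ta (u_j^* u_j) > 1 - 1 / j$ for all~$\ta$.
Then $(u_j)$ represents a unitary $u \in Q$ with $T = u | T |$.
The claim follows.
Using also Remark~\ref{R_Glimm}, we see that every countable subset of $Q$ is
contained in a separable unital subalgebra $B$ with stable rank one and no
finite dimensional representations.

We prove~(\ref{T_Small_1}).
Choose $B$ containing the entries of~$a$.
By Theorem~\ref{T_APRT}(\ref{T_APRT_3}), the function
$\sm \mapsto \sm (a) + \ep / 2$ on $\QT (B)$ is a rank.
Cutting down, we find $c \in \Mi (B)_+$ and $\dt > 0$ such that
\[
\sm (a) \leq d_{\sm} ((c - 2 \dt)_+) \leq d_{\sm} (c) \leq \sm (a) + \ep / 2
\]
for all $\sm \in \QT (B)$.
If $(c_j)$ lifts~$c$, then $(c_j - \dt)_+$ works for some~$j$.
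Otherwise, quasitraces $\ta_j$ at which these elements fail would
contradict~(\ref{Eq_Lift}).

We prove~(\ref{T_Small_2}).
Set $\dt = \ep / 4$.
By~(\ref{T_Small_1}), there is $e \in \Mi (A)_+$ with
$\gm < \wh{e} < \gm + \dt$.
Set $w = (\dt - a)_+ \in M_n (A)$, so that
$(a - \dt)_+ \oplus w \precsim 1_n \precsim a \oplus w$.
Set $x = n \langle 1 \rangle$ and $y = \langle b \oplus e \oplus w \rangle$.
Then $d_{\ta} (y) > n$ for all $\ta \in \QT (A)$.
Every state on $\W (A)$ dominates its lower semicontinuous regularization,
which has the form~$d_{\ta}$ by~\cite{BH82}.
So every state is larger at $y$ than at~$x$.
By Lemma~2.8 of~\cite{BR92}, there are $m \in \N$ and $z_0 \in \W (A)$ with
$m x + \langle 1 \rangle + z_0 \leq m y + z_0$.
Choose $N \in \N$ with $z_0 \leq N \langle 1 \rangle$, and set $k = N m$.
Iterating the inequality $N$ times gives
\[
k x + N \langle 1 \rangle \leq k y + N \langle 1 \rangle.
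\]

Choose $B$ containing the entries of $a$, $b$, and~$e$, such that this
inequality holds in $\Cu (B)$.
There $k x \leq k y$ by Theorem~\ref{T_APRT}(\ref{T_APRT_1}).
Set $c = x \wedge y$.
By Theorem~\ref{T_APRT}(\ref{T_APRT_2}),
\[
k x + (k - 1) c = (k x \wedge k y) + (k - 1) c
 = \bigwedge_{j = 0}^{2 k - 1} \bigl( j x + (2 k - 1 - j) y \bigr)
 = (2 k - 1) c.
\]
Since $c \leq x$, ranks of $c$ are finite, and we get $d_{\sm} (c) = n$ for all
$\sm \in \QT (B)$.
By compactness and Remark~\ref{R_Std}(\ref{R_Std_O5}), in its form for
$\Cu (B)$, there is $z \in \Cu (B)$ with $x \leq c + z$ and
$d_{\sm} (z) < \dt$ for all~$\sm$.
Thus
\[
\langle (a - \dt)_+ \rangle + \langle w \rangle \leq x \ll x
 \leq \langle b \oplus e \rangle + z + \langle w \rangle.
\]
Theorem~\ref{T_APRT}(\ref{T_APRT_1}) gives
$\langle (a - \dt)_+ \rangle \leq \langle b \oplus e \rangle + z$.

Hence there are matrices $v$ and $v'$ over~$B$, and $p_0 \in M_n (B)_+$ with
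$\langle p_0 \rangle \leq z$, such that
$a \leq v b v^* + v' e v'^* + (p_0 - \dt)_+ + 3 \dt$.
Choose lifts $(v_j)$, $(v_j')$, and $(p_j)$, with $p_j \geq 0$, and set
\[
r_j = \bigl( a - v_j b v_j^* - v_j' e v_j'^*
 - (p_j - \dt)_+ - 3 \dt \bigr)_+.
\]
Then $(r_j) \in M_n (J)$.
By~(\ref{Eq_Lift}), for large~$j$ the ranks of $(p_j - \dt)_+$ and
$(r_j - \dt)_+$ are everywhere less than $2 \dt$ and~$\dt$.
Take $q = v_j b v_j^*$ and
$p = v_j' e v_j'^* + (p_j - \dt)_+ + (r_j - \dt)_+$.
\end{proof}

\begin{cor}\label{C_Split}
Under the hypotheses of Theorem~\ref{T_Small}(\ref{T_Small_2}), there are
$c, z, b_1 \in \Mi (A)_+$ such that
\[
(a - \ep)_+ \precsim c \oplus z,
\qquad
c \oplus b_1 \precsim b,
\qquad
\wh{z} < \gm + \ep,
\andeqn
\wh{b_1} \geq \wh{b} - \wh{a}.
\]
\end{cor}

\begin{proof}
Set $\dt = \ep / 3$, and write $a \leq q + z + \dt$ with $q \precsim b$ and
$\wh{z} < \gm + \dt$.
Set $c_0 = (a - z - \dt)_+$ and $c = (c_0 - 2 \dt)_+$.
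By Remark~\ref{R_Std}(\ref{R_Std_Pos}), we have $c_0 \precsim b$ and
$c_0 \precsim a$.
Also $a - \ep \leq c + z$, so $(a - \ep)_+ \precsim c \oplus z$.
Obtain $b_1$ from Remark~\ref{R_Std}(\ref{R_Std_O5}), applied to
$c_0 \precsim b$.
\end{proof}

\section{Transport of rank along the action}\label{Sec_Transport}

In this section, we convert an excess of rank at the invariant quasitraces
into an excess at all quasitraces.
The conversion is made in many short steps, and does not use amenability.
For a function $\ph$ on $\QT (A)$, write
$(g \cdot \ph) (\ta) = \ph (\ta \circ \af_g)$.
An element is \emph{$\af$-full} if it generates $A$ as an invariant ideal.

\begin{prp}\label{P_Transport}
Let $A$ be as in Theorem~\ref{T_Small}, and let $\af$ be an action of a
discrete group $G$ on~$A$.
Let $b \in \Mi (A)_+$ be $\af$-full.
Let $f \geq 0$ be a continuous affine function on $\QT (A)$ with $f < \wh{b}$
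on $\QT (A)^{\af}$.
Then there is $b' \precsim_{A, \af} b$ with $\wh{b'} > f$ on $\QT (A)$.
\end{prp}

\begin{proof}
We may assume $\QT (A) \neq \varnothing$.
Let $\mathcal{H} = \{ \wt{a} \colon a \in \Mi (A)_+ \}$.
Let $\mathcal{S}$ be the set of continuous affine functions $\ph$ such that,
for every $\ep > 0$, there is $b' \precsim_{A, \af} b$ with
$\wh{b'} > \ph - \ep$.
We claim that
\begin{equation}\label{Eq_Move}
\ph \in \mathcal{S}, \quad h \in \mathcal{H}, \quad h \leq \ph,
\quad g \in G
\quad \Longrightarrow \quad
\ph - h + g \cdot h \in \mathcal{S}.
\end{equation}
Let $\ep > 0$, and choose $b'$ as above.
By Theorem~\ref{T_Small}(\ref{T_Small_1}), there is $c_0$ with
$| \wh{c_0} - h | < \ep$.
Choose $\dt \in (0, \ep)$ with $\wh{(c_0 - \dt)_+} > h - \ep$.
Apply Corollary~\ref{C_Split} to $\wh{c_0} \leq \wh{b'} + 2 \ep$, with
tolerance~$\dt$.
We get $c \oplus b_1 \precsim b'$ with $\wh{c} > h - 4 \ep$ and
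$\wh{b_1} > \ph - h - 2 \ep$.
Then $\af_g (c) \oplus b_1 \precsim_{A, \af} b$, and the rank of this element
exceeds $\ph - h + g \cdot h - 6 \ep$.
This proves~(\ref{Eq_Move}).

Since $b$ is $\af$-full, there are $g_1, \ldots, g_m \in G$ with
$\sum_i g_i \cdot \wh{b} > 0$.
By Remark~\ref{R_Std}(\ref{R_Std_Dini}), there is $\ph_0 \in \mathcal{H}$ with
$\ph_0 \leq \wh{b}$, with $\sum_i g_i \cdot \ph_0 > 0$, and with $\ph_0 > f$
on $\QT (A)^{\af}$.
Applying~(\ref{Eq_Move}) $m$ times with $h = \ph_0 / m$ shows that
$\ph_1 = \frac{1}{m} \sum_i g_i \cdot \ph_0$ is in~$\mathcal{S}$.
We have $\ph_1 > 0$ everywhere, and $\ph_1 > f$ on $\QT (A)^{\af}$.

The finite sums $\sum_i (k_i \cdot h_i - h_i)$, with $k_i \in G$ and
$h_i \in \mathcal{H}$, form a real vector space~$\mathcal{V}$.
There is $v \in \mathcal{V}$ with $\ph_1 + v > f$.
Otherwise, separate $\ph_1 - f + \mathcal{V}$ from the open cone of strictly
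positive continuous affine functions.
The separating functional is a positive multiple of evaluation at some
$\ta \in \QT (A)$.
It vanishes on~$\mathcal{V}$, so $\ta$ is invariant, and it gives
$\ph_1 (\ta) \leq f (\ta)$.
This is a contradiction.

Write $v = \sum_{i = 1}^n (k_i \cdot h_i - h_i)$.
Both $\ph_1$ and $\ph_1 + v$ are strictly positive.
So there is $N \in \N$ such that $\ph_1 + t v \geq \frac{1}{N} \sum_i h_i$ for
all $t \in [0, 1]$.
We can then pass from $\ph_1 + j v / N$ to $\ph_1 + (j + 1) v / N$ by $n$
applications of~(\ref{Eq_Move}), using the functions $h_i / N$.
Therefore $\ph_1 + v \in \mathcal{S}$.
Since $\ph_1 + v - f$ has a positive minimum, the result follows.
\end{proof}

\begin{thm}\label{T_Upper}
Let $A$ be a unital C*-algebra with no finite dimensional representations
and with $\rc (A) < \infty$.
Let $\af$ be an action of a discrete group $G$ on~$A$.
\begin{enumerate}
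\item\label{T_Upper_1}
If $G$ is amenable, then $\rc (A, \af) \leq \rc (A)$.
\item\label{T_Upper_2}
If $\af$ is minimal, then $\rc (A, \af) \leq \rc (A) / \dim Z (A)$.
\item\label{T_Upper_3}
If $\af$ is minimal and $\QT (A)^{\af} = \varnothing$, then $\rc (A, \af) = 0$.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition~\ref{P_tsr}, $A$ has finite stable rank.
Assume that $G$ is amenable or $\af$ is minimal.
Suppose that $\ph, \ps \in Z (A)$ are positive contractions with
$\ph \ps = \ps$, that $\sum_{i = 1}^L \af_{g_i}^{-1} (\ps)$ is invertible for
some $g_1, \ldots, g_L \in G$, and that $\kappa \geq 0$ satisfies
$\wt{\ph} \leq \kappa$ on $\QT (A)^{\af}$.
We claim that $\rc (A, \af) \leq \kappa \cdot \rc (A)$.

Let $\rc (A) < r < r'$.
Suppose $a \neq 0$ is in the invariant ideal generated by~$b$, and
$\wh{a} + \kappa r' < \wh{b}$ on $\QT (A)^{\af}$.
Then $b$ is $\af$-full.
This is clear if $\af$ is minimal.
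If $G$ is amenable and $b$ generates a proper invariant ideal, the quotient has
an invariant quasitrace by Remark~\ref{R_Std}(\ref{R_Std_Full}), and $\wh{b}$
vanishes there, which is impossible.

Let $\dt > 0$.
Apply Proposition~\ref{P_Transport} with $f = \wt{a_{\dt}} + r' \wt{\ph}$,
getting~$b'$.
Apply Corollary~\ref{C_Split} to $(a - \dt)_+$ and~$b'$, with $\gm = 0$ and a
small tolerance.
We get
\[
(a - 2 \dt)_+ \precsim c \oplus z,
\quad
c \oplus b_1 \precsim b',
\quad
\wh{z} < \frac{r' - r}{L},
\quad {\mbox{and}} \quad
\wh{b_1} \geq r' \wt{\ph}.
\]
Set $z' = \bigoplus_i \af_{g_i} (z)$.
Then $z \precsim \bigoplus_i \af_{g_i}^{-1} (\ps) z \precsim_{A, \af} \ps z'$.
For an integer $N \geq r'$, the element
$b_2 = b_1 \oplus (1 - \ph)^{\oplus N}$ has rank at least $r' > \wh{z'} + r$.
So $z' \precsim b_2$.
Since $\ps$ is central and $\ps (1 - \ph) = 0$, we get
$\ps z' \precsim \ps b_2 \precsim b_1$.
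Thus
$(a - 2 \dt)_+ \precsim_{A, \af} c \oplus b_1 \precsim_{A, \af} b$.
This proves the claim.

For (\ref{T_Upper_1}) and~(\ref{T_Upper_3}), take $\ph = \ps = 1$, with
$\kappa = 1$ and $\kappa = 0$ respectively.
For~(\ref{T_Upper_2}), write $Z (A) = C (X)$; the action on $X$ is minimal.
If $X$ has $m$ points, let $\ph = \ps$ be a minimal central projection, and
take $\kappa = 1 / m$.
If $X$ is infinite, invariant measures have no atoms.
By compactness, for any $\kappa > 0$ there is then a nonempty open set of
measure less than $\kappa$ for all of them.
Take $\ph$ supported in this set, and take $\ps \neq 0$ with $\ph \ps = \ps$.
\end{proof}

The closest predecessor of part~(\ref{T_Upper_3}) is Theorem~3.14
of~\cite{GGKNV}.
It treats tracially amenable actions of groups with weak paradoxical towers on
simple algebras which have strict comparison, in which all ranks occur, and
whose quasitraces are traces.

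\section{Homogeneous algebras and Kerr's dynamical comparison}\label{Sec_Kerr}

In this section, we treat the algebras excluded from Theorem~\ref{T_Upper}.
Until the proof of Theorem~\ref{T_Main} at the end, $G$ is a countable group
acting minimally on an infinite compact metrizable space~$X$, and conditions
involving $\mu$ are required for all invariant Borel probability
measures~$\mu$.

For $C$ closed and $S$ open, write $C \prec S$ if there are open sets
$U_1, \ldots, U_n$ covering $C$ and $g_1, \ldots, g_n \in G$ such that the sets
$g_l U_l$ are disjoint subsets of~$S$.
The action has \emph{dynamical comparison}~\cite{Kerr20} if $C \prec S$
whenever $R$ and $S$ are nonempty open sets, $\mu (R) < \mu (S)$, and
$C \subseteq R$ is closed.
Call $Z$ \emph{null} if $\mu (Z) = 0$.
The action has the \emph{small boundary property} if the open sets with null
boundary form a base.
We let $\mathcal{B}$ be the Boolean algebra they generate.

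By compactness, if $C$ is closed and $\mu (C) < \ep$, then the same holds for
a closed neighborhood of~$C$.
In particular, this applies to points.
By minimality, $\inf_{\mu} \mu (V) > 0$ for every nonempty open set~$V$.

The next lemma is well known for free actions; see~\cite{KS20}.

\begin{lem}\label{L_SBP}
If $\dim X = d < \infty$, then the action has the small boundary property.
\end{lem}

\begin{proof}
Let $C \subseteq V$ with $C$ closed and $V$ open, and let $\ep > 0$.
Choose a nonempty open set $U$ with $(d + 1) \mu (U) < \ep$.
By minimality, $C = \bigcup_{l = 1}^n g_l C_l$ with compact sets
$C_l \subseteq U \cap g_l^{-1} V$.
By general position (see~\cite{Eng78}), there are open sets
$O_l \supseteq C_l$ with $\ov{O_l} \subseteq U \cap g_l^{-1} V$ such that no
point is in more than $d$ of their boundaries.
Then $O = \bigcup_l g_l O_l$ satisfies $C \subseteq O$,
$\ov{O} \subseteq V$, and
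$\mu (\partial O) \leq \sum_l \mu (\partial O_l) < \ep$.
Thickening $\partial O$, we get a closed set $C'$ and an open set
$V' \supseteq C'$ with $C \subseteq \sint C'$, $\ov{V'} \subseteq V$, and
$\mu (V' \setminus C') < \ep$.
Repeat with $(C', V')$, letting $\ep \to 0$.
The union of the resulting closed sets is an open set between $C$ and $V$
with null boundary.
\end{proof}

\begin{lem}\label{L_Match}
Let $C_1, \ldots, C_m \subseteq X$ be compact, let
$U_1, \ldots, U_n \subseteq X$ be open, and suppose
$\sum_i \chi_{C_i} \leq \sum_j \chi_{U_j}$.
Then there are compact sets $C_{i, j} \subseteq U_j$ such that
$C_i = \bigcup_j C_{i, j}$ and, for each~$j$, the sets
$C_{1, j}, \ldots, C_{m, j}$ are disjoint.
\end{lem}

\begin{proof}
We use induction on~$n$, the case $n = 0$ being trivial.
Set $O_i = U_1 \setminus \bigcup_{l < i} C_l$ and $C_i' = C_i \setminus O_i$.
These last sets are compact, and
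\[
\sum_i \chi_{C_i'} = \Bigl( \sum_i \chi_{C_i} - \chi_{U_1} \Bigr)_+
 \leq \sum_{j \geq 2} \chi_{U_j}.
\]
By compactness, the inequality persists for small closed neighborhoods $C_i''$
of $C_i'$ in~$C_i$.
The sets $C_{i, 1} = \ov{C_i \setminus C_i''} \subseteq C_i \cap O_i$ are
disjoint.
Apply the induction hypothesis to the sets~$C_i''$.
\end{proof}

\begin{thm}\label{T_Kerr}
Let $A$ be the section algebra of a locally trivial $M_n$-bundle over~$X$, and
let $\af$ be an action on $A$ which induces the given action on~$X$.
Assume the small boundary property.
Then $\rc (A, \af) = 0$ if and only if the action on $X$ has dynamical
comparison.
\end{thm}

\begin{proof}
The invariant quasitraces correspond to the measures~$\mu$, with
$\wh{a} = \frac{1}{n} \int \rank (a (x)) \, d \mu (x)$.
For $U$ open, let $a |_U$ be the product of $a$ with a nonnegative function
whose open support is~$U$.
We use this notation also for continuous projections defined only near~$\ov{U}$.
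Near any point, such a projection is a sum of projections of rank one, and two
such projections of the same rank are equivalent.

Suppose that $\rc (A, \af) = 0$.
Let $C \subseteq R$ and $S$ be as in the definition of dynamical comparison.
Choose an open set $O \in \mathcal{B}$ with
$C \subseteq O \subseteq \ov{O} \subseteq R$.
By compactness, $\mu (S) - \mu (O)$ has a positive lower bound.
Partition $X$ into small sets $P_j \in \mathcal{B}$, and choose rank one
projections $e_j$ near~$\ov{P_j}$.
Set
\[
a = \bigoplus_j e_j |_{N_j}
\andeqn
b = \bigoplus_j e_j |_{S \cap \sint P_j},
\]
where $N_j$ is a sufficiently small open neighborhood of $\ov{O \cap P_j}$.
Then $b \neq 0$, and $\wh{b} - \wh{a}$ has a positive lower bound on
$\QT (A)^{\af}$.
So $a \precsim_{A, \af} b$.
Choose $\ep > 0$ such that $(a - \ep)_+$ vanishes nowhere on~$C$.

Consider a chain from $(a - \ep)_+$ to $b$ as in Definition~\ref{D_rc}.
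Write the pointwise rank of each summand in it as a sum of characteristic
functions of open sets.
We obtain finite families $(U_{t, j})_j$ of open sets, for $t = 1, \ldots, m$,
and $g_{t, j} \in G$, such that
\[
\chi_C \leq \sum_j \chi_{U_{1, j}},
\qquad
\sum_j \chi_{g_{t, j} U_{t, j}} \leq \sum_j \chi_{U_{t + 1, j}}
\quad (t < m),
\qquad
\sum_j \chi_{g_{m, j} U_{m, j}} \leq \chi_S.
\]
By induction on~$t$, we can cover $C$ with finitely many compact sets and
translate each into one of the sets $U_{t, j}$, so that translates assigned to
the same index $j$ are disjoint.
For the induction step, apply Lemma~\ref{L_Match} to the images under
$g_{t, j}$ of the unions of these translates, and subdivide.
The last inequality yields disjoint translates in~$S$.
Slightly enlarging the compact sets shows that $C \prec S$.

Conversely, assume dynamical comparison.
Let $a \in M_m (A)_+$ and $b \neq 0$ satisfy $\wh{a} < \wh{b}$ on
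$\QT (A)^{\af}$, and let $\dt > 0$.
We claim that there are a closed null set~$Z$, a nonempty open set~$V$, a rank
one projection $f$ near~$\ov{V}$, and $b_0 \in \Mi (A)_+$, such that
\begin{equation}\label{Eq_Bulk}
(a - \dt)_+ |_{X \setminus Z} \precsim_{A, \af} b_0
\andeqn
b_0 \oplus f |_V \precsim b.
\end{equation}
If there are no invariant measures, take $Z = X$ and $b_0 = 0$.
Otherwise, choose $\gm > 0$ with
$\wh{(a - \dt / 2)_+} < \wh{(b - \gm)_+}$ on $\QT (A)^{\af}$.
Near each point there are continuous spectral projections of $a$ and of~$b$,
for half lines beginning in $(\dt / 2, \dt)$ and in $(0, \gm)$ respectively.
Take a fine partition of $X$ into sets of~$\mathcal{B}$, and split these
projections into projections of rank one near each of its sets.
We get finite lists $(E_i, e_i)$ and $(F_j, f_j)_{j = 1}^J$, with
$E_i, F_j \in \mathcal{B}$, such that $\sum_i \mu (E_i) < \sum_j \mu (F_j)$,
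such that $\bigoplus_j f_j |_{\sint F_j} \precsim b$, and such that off the
boundaries of the partition, $(a - \dt)_+$ is Cuntz subequivalent to
$\bigoplus_i e_i |_{\sint E_i}$.

The function $\mu \mapsto \sum_j \mu (F_j) - \sum_i \mu (E_i)$ is continuous.
So we can remove a small nonempty open set $V \in \mathcal{B}$ from some~$F_j$
and still have a lower bound $\et > 0$ for it.
Let $f$ be the corresponding~$f_j$, and, with the new sets~$F_j$, let
$b_0 = \bigoplus_j f_j |_{\sint F_j}$.
Subdivide the sets $E_i$ so that $\mu (E_i) < \et / J$, and treat them one at a
time.
At every stage, the union of the unused parts of the sets $F_j$ is in
$\mathcal{B}$ and has measure at least $\et / J$.
So $\ov{E_i}$ is subequivalent, in the sense of~$\prec$, to the interior of
this union.
We can therefore partition $E_i$ into sets of $\mathcal{B}$ and translate them
disjointly into the unused parts, each into a single~$F_j$.
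This preserves the lower bound~$\et$.
Finally, subdivide the pieces so that $\af_g (e_i)$ is equivalent to $f_j$ over
$g P$ whenever the piece $P \subseteq E_i$ is moved by $g$ into~$F_j$.
Let $Z$ be the union of the boundaries of all the pieces and of the original
partition.
Then~(\ref{Eq_Bulk}) holds.

Choose $x_0 \in X$ and $g_1, \ldots, g_{m n} \in G$ such that the points
$g_t x_0$ are distinct and in~$V$.
For a small open neighborhood $V_0$ of~$x_0$, the sets $g_t V_0$ are disjoint
subsets of~$V$, and
$1_m |_{V_0} \sim \bigoplus_t \af_{g_t}^{-1} (f |_{g_t V_0})$.
So $1_m |_{V_0} \precsim_{A, \af} f |_V$.
Dynamical comparison gives $Z \prec V_0$.
Hence $1_m |_N \precsim_{A, \af} 1_m |_{V_0}$ for some open set
$N \supseteq Z$.
Therefore
\[
(a - \dt)_+ \precsim (a - \dt)_+ |_{X \setminus Z} \oplus 1_m |_N
 \precsim_{A, \af} b_0 \oplus f |_V \precsim b.
\]
So $\rc (A, \af) = 0$.
\end{proof}

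The next lemma is a consequence of Theorem~A(i) of~\cite{GL26}, which states
that every action of a countably infinite amenable group on a nonempty zero
dimensional compact metrizable space has dynamical comparison.
We include the deduction because our actions need not be free.

\begin{lem}\label{L_GL}
If $G$ is amenable and $\dim X < \infty$, then the action has dynamical
comparison.
\end{lem}

\begin{proof}
Let $O$ and $V_1$ be nonempty open sets with $\mu (\ov{O}) < \mu (V_1)$.
Consider the Boolean algebra of subsets of $X$ generated by their translates.
By amenability, an invariant finitely additive probability measure $\nu$ on it
extends to an invariant mean on~$X$.
The mean induces an invariant Borel measure $\mu$ with
$\nu (O) \leq \mu (\ov{O}) < \mu (V_1) \leq \nu (V_1)$.
So~\cite{GL26}, applied to the Stone space, partitions $O$ into finitely many
sets in this algebra which have disjoint translates in~$V_1$.
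If $C \subseteq O$ is closed, the interiors of these sets cover $C$ except for
a closed set $C' \subseteq C$.
This set is contained in finitely many translates of
$\partial O \cup \partial V_1$.
Thus $C \prec V_1 \cup V_2$ whenever $V_2$ is open and disjoint from $V_1$ and
$C' \prec V_2$.

We first show that $C \prec V$ whenever $C$ is closed and null and $V$ is open
and nonempty.
We use induction on $\dim C$, starting with the empty set.
The set $\bigcup_g g C$ has the same dimension as~$C$.
By the separation theorem of dimension theory~\cite{Eng78}, we can choose
disjoint nonempty open sets $V_1, V_2 \subseteq V$, and then $O \supseteq C$ as
above, so that $\partial V_1$ and $\partial O$ meet $\bigcup_g g C$ in sets of
smaller dimension.
Then $\dim C' < \dim C$, so $C' \prec V_2$ and $C \prec V$.

Now let $C \subseteq R$ and $S$ be as in the definition of dynamical
comparison, and let $x_0 \in S$.
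By Lemma~\ref{L_SBP} and compactness, there are nonempty open sets $O$ and
$V_1$ with null boundaries such that $C \subseteq O$,
$\ov{V_1} \subseteq S \setminus \{ x_0 \}$, and $\mu (\ov{O}) < \mu (V_1)$.
Then $C'$ is null, so $C' \prec S \setminus \ov{V_1}$.
Thus $C \prec S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T_Main}]
If $A$ has no finite dimensional representations, both conditions hold, by
Theorem~\ref{T_Upper}(\ref{T_Upper_2}).
Otherwise, let $n$ be the least dimension of a representation.
The intersection of the kernels of the $n$-dimensional representations is a
proper invariant ideal, hence zero.
So $A$ is $n$-homogeneous.
By~\cite{Fel61}, it is the section algebra of a locally trivial $M_n$-bundle
over its spectrum~$X$.

If $X$ is finite, $G$ is transitive on~$X$.
Both dynamical comparison and $\rc (A, \af) = 0$ then follow by counting.
If $X$ is infinite, condition~(\ref{T_Main_1}) says that $\rc (A, \af) = 0$.
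By Proposition~\ref{P_tsr}, the quotients of $A$ of the form $M_n (C (Y))$ have
finite stable rank, so these sets $Y$ are finite dimensional~\cite{Rie83}.
Finitely many of them cover~$X$, so $\dim X < \infty$.
Now apply Lemma~\ref{L_SBP} and Theorem~\ref{T_Kerr}, and, for the last
statement, Lemma~\ref{L_GL}.
\end{proof}

\section{Actions of finite groups}\label{Sec_Finite}

In this section, we prove Theorem~\ref{T_Finite} and give its consequences.
We use Notation~\ref{N_Reg}, so $m = \card (G)$ and $D = \CGAa$.

If $x = \sum_g u_g x_g$, then
$x^* x \leq m \sum_g x_g^* x_g = m E (x^* x)$.
Also, $\frac{1}{m} \ta \circ \Lambda \in \QT (D)$ for $\ta \in \QT (A)$.
So for $p \in \Mi (D)_+$,
\begin{equation}\label{Eq_PP}
p \leq m E (p)
\andeqn
\sup_{\ta \in \QT (A)} d_{\ta} (E (p))
 \leq m \sup_{\sm \in \QT (D)} d_{\sm} (p).
\end{equation}

\begin{lem}\label{L_Induced}
Suppose that $A$ has no finite dimensional representations, and that $A$ and
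$D$ have finite stable rank.
Let $0 < \rh' < \rh$.
\begin{enumerate}
\item\label{L_Induced_1}
If $b \in \Mi (A)_+$ and $\wh{b} \geq m \rh$, then there is $w \in \Mi (A)_+$
with $\wh{w} > \rh'$ and $\Lambda (w) \precsim_A b$.
\item\label{L_Induced_2}
If $b \in \Mi (D)_+$ and $\wh{b} \geq \rh$ on $\QT (D)$, then there is
$w \in \Mi (A)_+$ with $\wh{w} > \rh'$ on $\QT (A)$ and $w \precsim_D b$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Phi$ be $\Lambda |_A$ in case~(\ref{L_Induced_1}), and the inclusion of
$A$ in $D$ in case~(\ref{L_Induced_2}).
By Theorem~\ref{T_Small}(\ref{T_Small_1}), there is $w_0 \in M_n (A)_+$,
for some~$n$, with $(\rh + \rh') / 2 < \wh{w_0} < \rh$.
Choose $\dt > 0$ with $m \dt < (\rh - \rh') / 2$ and
$\wh{(w_0 - \dt)_+} > (\rh + \rh') / 2$.
The rank of $\Phi (w_0)$ is at most that of~$b$.
So Theorem~\ref{T_Small}(\ref{T_Small_2}), applied in $A$ or in~$D$, gives
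$\Phi (w_0) \leq q + p + \dt$ with $q \precsim b$ and $\wh{p} < \dt$.

There is $p' \in M_n (A)_+$ with $p \leq \Phi (p')$ and $\wh{p'} \leq m \dt$.
In case~(\ref{L_Induced_2}), take $p' = m E (p)$ and use~(\ref{Eq_PP}).
In case~(\ref{L_Induced_1}), write $p = (p_{g, h})_{g, h \in G}$, note that
$p \leq m \diag (p_{g, g})$, and take $p' = m \sum_g \af_g (p_{g, g})$.
Set $w = (w_0 - p' - \dt)_+$.
Since $\Phi (w_0 - p' - \dt) \leq q$, we have $\Phi (w) \precsim b$.
Since $(w_0 - \dt)_+ \precsim w \oplus p'$, we have $\wh{w} > \rh'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T_Finite}]
Lemma~3.10 of~\cite{AP} gives $\rc' (A, \af) \leq \rc (A, \af)$ and
$\rc' (A, \af) \leq \rc (D)$.
Theorem~\ref{T_Upper}(\ref{T_Upper_1}) gives $\rc (A, \af) \leq \rc (A)$.
It remains to show that $\rc (A) \leq m \rh$ and $\rc (D) \leq \rh$ whenever
$\rc' (A, \af) < \rh < \infty$.
Choose $r$ and $\rh'$ with $\rc' (A, \af) < r < \rh' < \rh$.
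By Remark~\ref{R_Std}(\ref{R_Std_Full}), for $z, w \in \Mi (A)_+$,
\begin{equation}\label{Eq_rcp}
\wh{z} + r < \wh{w} \quad \Longrightarrow \quad z \precsim_D w.
\end{equation}
So $A$ and $D$ have finite stable rank, by Proposition~\ref{P_tsr}.
Neither has finite dimensional representations.
Let $0 < \ep < (\rh' - r) / m$.

Let $a, b \in \Mi (A)_+$ satisfy $\wh{a} + m \rh < \wh{b}$.
Choose $c$, $z$, and $b_1$ as in Corollary~\ref{C_Split}, with $\gm = 0$.
Choose $w$ for $b_1$ as in Lemma~\ref{L_Induced}(\ref{L_Induced_1}).
Then $z \precsim_D w$ by~(\ref{Eq_rcp}), so
$z \precsim_A \Lambda (z) \precsim_A \Lambda (w) \precsim_A b_1$.
Hence $(a - \ep)_+ \precsim_A c \oplus b_1 \precsim_A b$.
Letting $\ep \to 0$ gives $a \precsim_A b$.
Thus $\rc (A) \leq m \rh$.

Now let $a, b \in \Mi (D)_+$ satisfy $\wh{a} + \rh < \wh{b}$ on $\QT (D)$.
Apply Corollary~\ref{C_Split} in~$D$, and choose $w$ for $b_1$ as in
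Lemma~\ref{L_Induced}(\ref{L_Induced_2}).
By (\ref{Eq_PP}) and~(\ref{Eq_rcp}),
$z \precsim_D E (z) \precsim_D w \precsim_D b_1$.
As before, $a \precsim_D b$.
Thus $\rc (D) \leq \rh$.
\end{proof}

\begin{cor}\label{C_Equal}
Let $A$, $G$, and $\af$ be as in Theorem~\ref{T_Finite}.
\begin{enumerate}
\item
If $\af$ has the Rokhlin property, or if $A$ is simple and $\af$ has the weak
tracial Rokhlin property, then
\[
\rc (A, \af) = \rc' (A, \af) = \rc \bigl( \CGAa \bigr)
 = \frac{\rc (A^{\af})}{\card (G)} = \frac{\rc (A)}{\card (G)}.
\]
\item
If $\af$ is strictly approximately inner, or if $A$ is simple and $\af$ is
weakly tracially strictly approximately inner, then
\[
\rc (A) = \rc (A, \af) = \rc' (A, \af) = \rc \bigl( \CGAa \bigr).
\]
\end{enumerate}
\end{cor}

\begin{proof}
Theorems 7.9 and~8.5 of~\cite{AP} give these relations, with $\leq$ in place of
the second and fourth equalities in the first display and the last equality in
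the second.
Theorem~\ref{T_Finite} supplies the reverse inequalities.
\end{proof}

\begin{rmk}\label{R_Infinite}
Problem~10.2 of~\cite{AP} does not assume stable finiteness.
Suppose $A$ is simple and not stably finite, so that it has no quasitraces.
As recommended in Remark~3.6 of~\cite{AP}, require in the definition of
$\rc (A)$ that $a$ be in the ideal generated by~$b$.
Then $\rc (A)$, $\rc (A, \af)$, and $\rc' (A, \af)$ are all $0$ if $A$ is purely
infinite, and all $\infty$ otherwise.
Indeed, suppose $\rc' (A, \af) < \infty$, and let $b \in A_+ \setminus \{ 0 \}$.
Since $A$ is simple and infinite dimensional, there is a nonzero $w \in A_+$
with $\Lambda (w) \precsim b$.
Then $1 \precsim_D w$, so $1 \precsim_A b$.
The answer to the problem is therefore positive in this case too.
\end{rmk}

The following example only combines two constructions from~\cite{AP}.
It also answers Problem~10.3 there, for which Asadi-Vasfi and Phillips mention
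a different approach in preparation.

\begin{exa}\label{E_Strict}
Section~9 of~\cite{AP} provides an action $\bt$ of $\Z / 2 \Z$ on a simple
unital AH~algebra $A_0$ such that $t = \rc (A_0, \bt)$ is the radius of
comparison of $D_0 = C^* (\Z / 2 \Z, A_0, \bt)$ and
$\rc (A_0) / 2 < t < \rc (A_0)$.
Let $(\Z / 2 \Z)^2$ act on $M_2$ by conjugation by the Pauli matrices, with
crossed product~$M_4$.
Let $\af$ be the product action of $G = (\Z / 2 \Z)^3$ on
$A = M_2 \otimes A_0$.
Then $\CGAa \cong M_4 \otimes D_0$, and $\rc (A, \af) = t / 2$ by Lemma~3.13
of~\cite{AP}.
So the four quantities
\[
\frac{\rc (A)}{\card (G)} = \frac{\rc (A_0)}{16},
\quad
\rc \bigl( \CGAa \bigr) = \frac{t}{4},
\quad
\rc (A, \af) = \frac{t}{2},
\quad
\rc (A) = \frac{\rc (A_0)}{2}
\]
are strictly increasing.
\end{exa}

\section{Open problems}\label{Sec_Open}

For amenable groups, we have proved that $\rc (A, \af) \leq \rc (A)$ for
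minimal actions and for algebras with no finite dimensional representations.
We have not proved it when neither hypothesis holds.

\begin{pbm}
Let $\af$ be an action of a discrete amenable group on a residually stably
finite unital C*-algebra~$A$.
Is $\rc (A, \af) \leq \rc (A)$?
\end{pbm}

Our comparison with the crossed product depends on~(\ref{Eq_PP}), and so is
confined to finite groups.

\begin{pbm}
Let $\af$ be a minimal action of an infinite amenable group on an infinite
dimensional stably finite unital C*-algebra~$A$, with simple crossed product.
Is $\rc' (A, \af) = \rc (\CGAa)$?
\end{pbm}

Finally, Problem~10.4 of~\cite{AP} asks whether
$\rc (C (X), \af) \leq \frac{1}{2} \operatorname{mdim} (\af)$ for free minimal
actions of amenable groups.
Theorem~\ref{T_Main} gives this when $X$ is finite dimensional, even without
freeness, but we do not settle the general case.
The corresponding equality for the crossed product is known under the uniform
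Rokhlin property and Cuntz comparison of open sets; see~\cite{EN26}.

\begin{thebibliography}{99}

\bibitem{APRT}
R.~Antoine, F.~Perera, L.~Robert, and H.~Thiel,
\emph{C*-algebras of stable rank one and their Cuntz semigroups},
Duke Math. J. \textbf{171} (2022), 33--99.

\bibitem{AGP}
M.~A. Asadi-Vasfi, N.~Golestani, and N.~C. Phillips,
\emph{The Cuntz semigroup and the radius of comparison of the crossed product
by a finite group},
Ergodic Theory Dynam. Systems \textbf{41} (2021), 3541--3592.

\bibitem{AP}
M.~A. Asadi-Vasfi and N.~C. Phillips,
\emph{The dynamical radius of comparison for C*-dynamical systems},
arXiv:2609.30211.

\bibitem{Ber72}
S.~K. Berberian, \emph{Baer *-Rings}, Springer, 1972.

\bibitem{BH82}
B.~Blackadar and D.~Handelman,
\emph{Dimension functions and traces on C*-algebras},
J. Funct. Anal. \textbf{45} (1982), 297--340.

\bibitem{BR92}
B.~Blackadar and M.~R{\o}rdam,
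\emph{Extending states on preordered semigroups and the existence of
quasitraces on C*-algebras},
J. Algebra \textbf{152} (1992), 240--247.

\bibitem{BP26}
P.~Boldrini and A.~Prasad,
\emph{Topologically free minimal actions without dynamical comparison},
arXiv:2607.01896.

\bibitem{BPWZ}
J.~Bosa, F.~Perera, J.~Wu, and J.~Zacharias,
\emph{The dynamical Cuntz semigroup and ideal-free quotients of Cuntz
semigroups}, arXiv:2409.16274.

\bibitem{EN26}
G.~A. Elliott and Z.~Niu,
\emph{Mean dimension and radius of comparison}, arXiv:2610.11143.

\bibitem{Eng78}
R.~Engelking, \emph{Dimension Theory}, North-Holland, 1978.

\bibitem{Fel61}
J.~M.~G. Fell, \emph{The structure of algebras of operator fields},
Acta Math. \textbf{106} (1961), 233--280.

\bibitem{Fla62}
H.~Flanders, \emph{On spaces of linear transformations with bounded rank},
J. London Math. Soc. \textbf{37} (1962), 10--16.

\bibitem{GGKNV}
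E.~Gardella, S.~Geffen, J.~Kranz, P.~Naryshkin, and A.~Vaccaro,
\emph{Tracially amenable actions and purely infinite crossed products},
arXiv:2211.16872.

\bibitem{GL26}
E.~Glasner and C.~Liu,
\emph{Comparison and almost finiteness for actions of amenable groups},
arXiv:2609.23702.

\bibitem{Ha14}
U.~Haagerup, \emph{Quasitraces on exact C*-algebras are traces},
C. R. Math. Acad. Sci. Soc. R. Can. \textbf{36} (2014), 67--92.

\bibitem{HP22}
I.~Hirshberg and N.~C. Phillips,
\emph{Radius of comparison and mean cohomological independence dimension},
Adv. Math. \textbf{406} (2022), 108563.

\bibitem{Kerr20}
D.~Kerr, \emph{Dimension, comparison, and almost finiteness},
J. Eur. Math. Soc. \textbf{22} (2020), 3697--3745.

\bibitem{KS20}
D.~Kerr and G.~Szab\'{o},
\emph{Almost finiteness and the small boundary property},
Comm. Math. Phys. \textbf{374} (2020), 1--31.

\bibitem{Nar22}
P.~Naryshkin,
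\emph{Polynomial growth, comparison, and the small boundary property},
Adv. Math. \textbf{406} (2022), 108519.

\bibitem{OA_Cu}
OpenAI, \emph{Cuntz comparison and Jiang--Su absorption},
preprint (2026), github.com/openai/math.

\bibitem{OA_QT}
OpenAI, \emph{A counterexample to Kaplansky's quasitrace conjecture and failure
of tensor-product stable finiteness},
preprint (2026), github.com/openai/math.

\bibitem{Rie83}
M.~A. Rieffel,
\emph{Dimension and stable rank in the K-theory of C*-algebras},
Proc. London Math. Soc. (3) \textbf{46} (1983), 301--333.

\bibitem{RR13}
L.~Robert and M.~R{\o}rdam, \emph{Divisibility properties for C*-algebras},
Proc. London Math. Soc. (3) \textbf{106} (2013), 1330--1370.

\bibitem{RW}
M.~R{\o}rdam and W.~Winter, \emph{The Jiang--Su algebra revisited},
J. Reine Angew. Math. \textbf{642} (2010), 129--155.

\bibitem{Thi26}
H.~Thiel, \emph{Ranks of operators and pureness of C*-algebras},
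arXiv:2610.06761.

\bibitem{Tom06}
A.~S. Toms, \emph{Flat dimension growth for C*-algebras},
J. Funct. Anal. \textbf{238} (2006), 678--708.

\end{thebibliography}

\end{document}
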